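\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}_{\nu,\chi}}
\newcommand{\Lt}{\mathcal{L}^{t}}
\newcommand{\gas}{\gamma_{\mathrm{asympt.}}}
\newcommand{\gup}{\gamma_{\mathrm{up}}}
\newcommand{\gsc}{\gamma_{\mathrm{sc}}}
\newcommand{\gG}{\gamma_{\mathrm{Gibbs}}}
\newcommand{\gco}{\gamma_{\mathrm{conj}}}
\newcommand{\Jav}{\langle J\rangle}

\begin{document}

\title{Local Ehrenfest time and asymptotic spectral gap for open partially
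expanding maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the bound of Faure and Weich on the asymptotic
spectral gap of open partially expanding maps. We stop each orbit at its
``\textbf{local Ehrenfest time}'' and estimate the square of the resulting
operator by one integration by parts and the Cauchy--Schwarz inequality. No
normal form, asymptotic expansion or large deviation estimate is needed. The
argument gives the \textbf{stronger bound} $\frac12\Pr(2V-\frac32J)$, with no
pinching condition on the expansion rate $J$. It also gives their resolvent
estimate, with a smaller exponent.\footnote{2020 Mathematics Subject
Classification: 37C30, 37D20, 37D35. Keywords: transfer operator; Ruelle
resonances; topological pressure; almost orthogonality.}
\end{abstract}

\tableofcontents

\section{Introduction}

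In this paper we study the transfer operators
$\mathcal{L}_{\nu}\varphi=e^{i\nu\tau+V}\varphi\circ\phi^{-1}$, where
$\phi^{-1}$ is an open expanding map on a union of intervals and $\nu$ is a
large frequency. They are the Fourier components of a dynamical system with one
neutral direction, a simple model for Axiom A flows. The quantity of interest
is $\gas$, the upper limit as $\nu\to\infty$ of the logarithm of their spectral
radius. Under a hypothesis called minimal captivity and two numerical
conditions, F.~Faure and T.~Weich \cite[Thm 3.3]{FW} proved that
\[
\gas\le\gup:=\tfrac12\Pr\left(2(V-J)\right)+\tfrac14\Jav ,
\]
where $\Pr$ is the topological pressure, $J$ is the expansion rate and $\Jav$
is a certain average of $J$. Their proof is the only one we know of. It uses a
global normal form, an expansion of $\mathcal{L}_\nu^n$ in rank one operators,
the regularity of a stable foliation, and large deviations followed by a double
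optimization. Our aim is to prove their theorem without these tools.

In Section \ref{sec:model} we recall the model. In Section \ref{sec:results} we
state the results. Theorem \ref{thm:main} says that
$\gas\le\gamma_*:=\frac12\Pr(2V-\frac32J)$, and the theorem of Faure and Weich
follows from it by convexity of the pressure (Corollary \ref{cor:FW}). Theorem
\ref{thm:res} is a bound for the resolvent, which implies their second main
theorem. Section \ref{sec:sketch} contains a sketch of the proof and the origin
of the ideas that it borrows.

The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:canonical},
\ref{sec:diag} and \ref{sec:proof-main}. The only result on transfer operators
that we take from the literature is the one that defines the resonances
(Theorem \ref{thm:discrete}). Section \ref{sec:proof-res} concerns the
resolvent only. In Appendix \ref{app:ex} we compare the different bounds on two
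linear examples.

\section{The model}\label{sec:model}

The setting is that of \cite{AFW,FW}.

\subsection{Iterated function system}

\begin{defn}
``\textbf{Iterated function system}''. Let $I$ be the union of disjoint compact
intervals $I_1,\dots,I_N\subset\R$ and let $A\in\{0,1\}^{N\times N}$ be a
primitive matrix. We write $i\rightsquigarrow j$ when $A_{i,j}=1$. An iterated
function system is a family of smooth maps
$\phi_{i,j}:I_i\to\mathrm{Int}(I_j)$, $i\rightsquigarrow j$, with pairwise
disjoint images and such that
\[
0<\theta_-\le|\phi_{i,j}'|\le\theta<1 .
\]
\end{defn}

The map $\phi=(\phi_{i,j})$ is multivalued and its inverse
$\phi^{-1}:\phi(I)\to I$ is single valued. We put
$J:=\log|(\phi^{-1})'|>0$, $K_n:=\phi^n(I)$ and $K:=\bigcap_nK_n$. Then
$K_{n+1}\subset\mathrm{Int}(K_n)$, and both $\phi$ and $\phi^{-1}$ preserve the
\textbf{trapped set} $K$. Since $A$ is primitive, $K$ meets every $I_i$.

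\subsection{The transfer operator and its resonances}

Let $\tau,V\in C^\infty(\phi(I);\R)$ and $\nu>0$. For
$\varphi\in C_0^\infty(I)$ we put
$\mathcal{L}_\nu\varphi:=e^{i\nu\tau+V}\varphi\circ\phi^{-1}$ on $\phi(I)$ and
$\mathcal{L}_\nu\varphi:=0$ elsewhere. Fix $a\in\mathbb{N}$ and a smooth
function $\chi$, supported in $K_a$ and positive on $\mathrm{Int}(K_a)$. The
operator $\Lc:=\chi^{-1}\mathcal{L}_\nu\chi$ extends by duality to
distributions on $\R$. For $s\in\R$, let $H^s_\nu$ be the Sobolev space with
norm
\[
\|\varphi\|_{H^s_\nu}^2:=\int_\R(1+\xi^2/\nu^2)^s\,|\hat\varphi(\xi)|^2\,d\xi .
\]

\begin{thm}\label{thm:discrete}
\cite[Thm 2.6]{AFW} ``\textbf{Discrete spectrum}''. Let $r>0$. If $m$ is large
enough then, for every $\nu$, the operator $\Lc$ is bounded on $H^{-m}_\nu$ and
its spectrum in $\{|z|>r\}$ consists of isolated eigenvalues of finite
algebraic multiplicity. They depend neither on $m$ nor on $\chi$.
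\end{thm}

These eigenvalues are the \textbf{Ruelle--Pollicott resonances}. We denote by
$r_s(\Lc)$ the supremum of their moduli, or $0$ if there is no resonance.

\section{The main results}\label{sec:results}

We want to bound
\[
\gas:=\limsup_{\nu\to+\infty}\log r_s(\Lc).
\]
For $g\in C^\infty(\phi(I);\R)$ let $g_n:=\sum_{k=0}^{n-1}g\circ\phi^{-k}$. The
\textbf{topological pressure} and the time averaged supremum of $g$ are
\begin{equation}\label{eq:Pr}
\Pr(g):=\lim_{n\to\infty}\frac1n\log\sum_{x=\phi^{-n}(x)}e^{g_n(x)},
\qquad
\mathrm{tsup}(g):=\lim_{n\to\infty}\frac1n\sup_Kg_n .
\end{equation}
Let $J_{max}:=\mathrm{tsup}(J)$ and $J_{min}:=-\mathrm{tsup}(-J)$. The function
\[
P(s):=\Pr\left(2(V-J)+sJ\right),\qquad s\in\R,
\]
is increasing. By H\"older's inequality it is convex, hence continuous. We put
\begin{gather*}
\gG:=\Pr(V-J),\qquad\gsc:=\mathrm{tsup}\left(V-\tfrac12J\right),\qquad
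\gco:=\tfrac12P(0),\\
\gamma_*:=\tfrac12P\left(\tfrac12\right)=\tfrac12\Pr\left(2V-\tfrac32J\right).
\end{gather*}

\subsection{Theorems}

The hypothesis of minimal captivity is the one of \cite{FW}. It is recalled
below as Assumption \ref{ass:mc}.

\begin{thm}\label{thm:main}
``\textbf{Bound of the spectral radius}''. One always has $\gas\le\gG$. Under
minimal captivity one also has
\[
\gas\le\gamma_*=\tfrac12\Pr\left(2V-\tfrac32J\right).
\]
\end{thm}

\begin{cor}\label{cor:FW}
``\textbf{The theorem of Faure and Weich}'' \cite[Thm 3.3]{FW}. Let $\beta>0$
satisfy $P(\beta)=2\Pr(V-J)$ and let
\[
\Jav:=\frac{2\Pr(V-J)-\Pr(2(V-J))}{\beta}.
\]
Then $\Jav\in[J_{min},J_{max}]$. Under minimal captivity, if $\beta\ge\frac12$
then
\[
\gas\le\gamma_*\le\gup:=\tfrac12\Pr\left(2(V-J)\right)+\tfrac14\Jav .
\]
In every case $\gas\le\gG$.
\end{cor}

\begin{proof}
We have $\Jav=(P(\beta)-P(0))/\beta$. At a point of period $n$ one has
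$nJ_{min}\le J_n\le nJ_{max}$, so by (\ref{eq:Pr}) this slope lies in
$[J_{min},J_{max}]$. If $\beta\ge\frac12$, convexity gives
$P(\frac12)\le P(0)+\frac12\Jav$, that is $\gamma_*\le\gup$.
\end{proof}

\begin{rem}
In \cite{FW} the bound $\gup$ requires also $\Jav<2J_{min}$. This condition is
not needed here. If $J$ is not cohomologous to a constant then $P$ is strictly
convex \cite[Chap.~4]{PP}, so $\gamma_*<\gup$ as soon as $\beta>\frac12$.
\end{rem}

\paragraph{Other known results about $\gas$:}
\begin{itemize}
\item The bound $\gG$ is classical \cite{Rue}. The method of D.~Dolgopyat
\cite{Dol98,Dol02} lowers it by a non explicit amount under a non integrability
condition.
\item The bound $\gas\le\gsc$ is proved in \cite{AFW} under minimal captivity.
\item The value $\gas=\gco$ is conjectured for generic systems, see
\cite[App.~C]{FW}.
\end{itemize}

The same estimates control the resolvent.

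\begin{thm}\label{thm:res}
``\textbf{Bound of the resolvent}''. Assume minimal captivity and let $m$ be
large enough. Let
\[
\gamma_*<\gamma<\gsc,\qquad
\kappa>\kappa(\gamma):=\frac{\gsc-\gamma}{2(\gsc-\gco)} .
\]
There exist $C,\nu_0>0$ such that for $\nu>\nu_0$ and $|z|\ge e^\gamma$,
\[
\left\|(z-\Lc)^{-1}\right\|_{H^{-m}_\nu\to H^{-m}_\nu}\le C\nu^\kappa .
\]
\end{thm}

\begin{cor}\label{cor:res}
\cite[Thm 3.6]{FW}. Assume minimal captivity, $\beta\ge\frac12$ and
$\gup<\gsc$. Let $m$ be large enough and $\epsilon>0$. Then for $\nu$ large
enough and all $|z|>e^{\gup+\epsilon}$,
\[
\left\|(z-\Lc)^{-1}\right\|_{H^{-m}_\nu\to H^{-m}_\nu}\le
C_\epsilon\,\nu^{\frac{2}{\Jav+\epsilon}(\gsc-\gup)} .
\]
\end{cor}

\begin{proof}
Let $\Delta:=\gsc-\gup$, so that
$\kappa(\gamma)=2(\gsc-\gamma)/(\Jav+4\Delta)$. If $\epsilon<\Delta$ take
$\gamma=\gup+\epsilon$. If $\epsilon\ge\Delta$ take $\gamma$ slightly below
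$\gsc$. In both cases $\gamma_*<\gamma\le\gup+\epsilon$ and
$\kappa(\gamma)<2\Delta/(\Jav+\epsilon)$.
\end{proof}

\subsection{Sketch of the proof}\label{sec:sketch}

A resonance $\lambda$ gives an eigenfunction $u$ of the transposed operator. We
iterate the eigenvalue equation, and we stop each branch $\phi_w$ as soon as it
contracts by a factor $1/\nu$. With $Z$ the set of stopped words and $g_w$ the
Birkhoff sum of $g$ along $w$, this gives
\[
u=\sum_{w\in Z}\lambda^{-|w|}e^{(V-J)_w}\,e^{i\nu\tau_w}\,u\circ\phi_w .
\]
Let $\sigma^2:=\sum_{w\in Z}|\lambda|^{-2|w|}e^{2(V-J)_w}$. We estimate the sum
in two ways, ignoring here derivatives of $u$ and powers of $\log\nu$.
\begin{itemize}
\item The images of the maps $\phi_w$ have length about $1/\nu$, which is the
scale on which $u$ varies, and they hardly overlap. So Cauchy--Schwarz gives
$\|u\|_{L^\infty}\lesssim\nu^{1/2}\sigma\|u\|_{L^2}$.
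\item By minimal captivity the functions $e^{i\nu\tau_w}$ are almost
orthogonal. So $\|u\|_{L^2}\lesssim\sigma\|u\|_{L^\infty}$.
\end{itemize}
Since $\nu\approx e^{J_w}$ for every $w\in Z$, we get
\[
1\lesssim\nu^{1/2}\sigma^2\approx\sum_{w\in Z}|\lambda|^{-2|w|}e^{(2V-\frac32J)_w}.
\]
If $\log|\lambda|>\gamma_*$, the right hand side is part of the tail of a
geometrically convergent series. This is impossible for large $\nu$.

Several ingredients come from earlier work. The geometric picture is that of
\cite{FW}: up to twice the local Ehrenfest time, orbits are told apart either
in frequency by their first letters or in position by their last letters.
Lemma \ref{lem:sep} is a version of \cite[Lemma 7.10]{FW} for finite words, and
the curves $\zeta_\omega$ in its proof come from \cite{AFW}. Words stopped at a
given scale are used for Schottky groups by Bourgain and Dyatlov \cite{BD}.
Dyatlov and Zworski \cite{DZ} apply the corresponding ``refined transfer
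operator'' to an eigenfunction in order to avoid microlocal machinery, and we
follow them in this; see also \cite{Soa}. Integration by parts over pairs of
branches is standard in Dolgopyat's method, see e.g. \cite{BV}. The use of
Sobolev's inequality on short disjoint intervals is as in Gallagher's proof of
the large sieve \cite{Gal}. Finally Tsujii \cite{Tsu} uses norms other than
$L^2$ to deal with non uniform expansion, for generic expanding semiflows. What
we add is the composition of the two estimates above on stopped words. It
replaces the trace computation at a fixed time of \cite{FW}.

\section{The canonical map and the separation of phases}\label{sec:canonical}

From now on $C$ denotes positive constants that do not depend on $\nu$, on
words or on the functions being estimated.

\subsection{Symbolic dynamics}

A \textbf{word} of length $|w|=n\ge0$ is a sequence $w=(w_0,\dots,w_n)$ with
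$w_{k-1}\rightsquigarrow w_k$. Its prefixes are the words
$w_{0,k}:=(w_0,\dots,w_k)$, $0\le k\le n$. On $I_{w_0}$ we define
\[
\phi_w:=\phi_{w_{n-1},w_n}\circ\dots\circ\phi_{w_0,w_1},\qquad
g_w:=\sum_{k=1}^ng\circ\phi_{w_{0,k}}=g_n\circ\phi_w ,
\]
with $\phi_w=\mathrm{Id}$ and $g_w=0$ if $n=0$. Thus $|\phi_w'|=e^{-J_w}$. The
\textbf{scale} and the \textbf{weight} of $w$ are
\[
\ell_w:=\sup|\phi_w'|\le\theta^{|w|},\qquad p_w:=\sup e^{(V-J)_w}.
\]
If the last letter of $v$ is the first letter of $s$, we write $vs$ for the
word obtained by gluing them along this letter. Then
$\phi_{vs}=\phi_s\circ\phi_v$ and $g_{vs}=g_v+g_s\circ\phi_v$. The intervals
$\phi_w(I_{w_0})$ with $|w|=n$ are pairwise disjoint, and they are the
components of $K_n$. The next lemma is standard.

\begin{lem}
``\textbf{Bounded distortion}''. For $g\in C^\infty(\phi(I);\R)$ we have
\begin{gather}
|g_w'|+|g_w''|\le C,\qquad|\phi_w'|\ge\ell_w/C,\qquad|\phi_w''|\le C\ell_w,
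\label{eq:dist}\\
\ell_{vs}\le\ell_v\ell_s\le C\ell_{vs},\qquad\sum_{|w|=n}\ell_w\le C,
\label{eq:length}\\
\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\sup e^{g_w}=\Pr(g).\label{eq:Prw}
\end{gather}
\end{lem}

\begin{proof}
The chain rule gives $|g_w'|\le C\sum_k\theta^k$. For $g=J$ this yields the two
bounds on $\phi_w$, because $\phi_w''=-J_w'\phi_w'$. Differentiating again gives
$|g_w''|\le C\sum_k\theta^k$. Then (\ref{eq:length}) follows from the chain rule
and from the disjointness of the intervals $\phi_w(I_{w_0})$.

The points of period $n$ are the fixed points of the maps $\phi_w$ with $|w|=n$
and $w_0=w_n$. If $A^{n_0}$ has positive entries, every word of length $n$ is a
prefix of such a closed word of length $n+n_0$. So the sum in (\ref{eq:Prw}) is
at least the sum in (\ref{eq:Pr}) for the period $n$, and at most $C$ times the
one for the period $n+n_0$.
\end{proof}

\subsection{The trapped set $\K$ and minimal captivity}

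The \textbf{canonical map} $\tilde\phi$ is the multivalued map on $I\times\R$
with branches
\[
\tilde\phi_{i,j}(x,\xi):=\left(\phi_{i,j}(x),\
\frac{\xi}{\phi_{i,j}'(x)}+\tau'(\phi_{i,j}(x))\right),\qquad
x\in I_i,\quad i\rightsquigarrow j .
\]
Its trapped set $\K$ consists of the points $(x,\xi)$ for which some compact
set meets $\tilde\phi^n(x,\xi)$ for all $n\in\mathbb{Z}$. Let $\K_\varepsilon$
be the closed $\varepsilon$-neighborhood of $\K$ in $I\times\R$ for the maximum
norm.

\begin{assumption}\label{ass:mc}
``\textbf{Minimal captivity}''. There is $\varepsilon>0$ such that every point
of $\K_\varepsilon$ has at most one image under $\tilde\phi$ in
$\K_\varepsilon$.
\end{assumption}

This assumption enters only through the following lemma. For two words with the
same first letter, $w\wedge w'$ denotes their longest common prefix.

\begin{lem}\label{lem:sep}
``\textbf{Separation of phases}''. Under Assumption \ref{ass:mc} there exist an
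integer $b>a$ and $c_0,C>0$ with the following property. If $w\ne w'$ have the
same length and the same first letter, then $\Phi:=\tau_w-\tau_{w'}$ satisfies,
on $K_b\cap I_{w_0}$,
\begin{equation}\label{eq:sep}
|\Phi'|\ge c_0\ell_{w\wedge w'}-C(\ell_w+\ell_{w'}),\qquad
|\Phi''|\le C\ell_{w\wedge w'} .
\end{equation}
\end{lem}

\begin{proof}
For an infinite word $\omega=(\omega_0,\omega_1,\dots)$ define on
$I_{\omega_0}$
\[
\zeta_\omega:=-\lim_{n\to\infty}\tau'_{\omega_{0,n}}
=-\sum_{k\ge1}\phi'_{\omega_{0,k}}\cdot\tau'\circ\phi_{\omega_{0,k}} .
\]
By (\ref{eq:dist}) these functions are uniformly bounded and uniformly
Lipschitz. The tail of the series gives
\begin{equation}\label{eq:tail}
|\zeta_\omega+\tau'_{\omega_{0,n}}|\le C\ell_{\omega_{0,n}} .
\end{equation}
Separating the first term of the series we get
\[
\tilde\phi_{\omega_0,\omega_1}\left(x,\zeta_\omega(x)\right)
=\left(y,\zeta_{(\omega_1,\omega_2,\dots)}(y)\right),\qquad
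y=\phi_{\omega_0,\omega_1}(x).
\]
Consider the set of all points $(x,\zeta_\omega(x))$ with
$x\in K\cap I_{\omega_0}$. It is bounded, and each of its points has an image
and a preimage in it. Hence it is contained in $\K$.

Let $\omega_0=\omega_0'=i$, $\omega_1\ne\omega_1'$ and $x\in K\cap I_i$. The
point $(x,\zeta_\omega(x))$ and its image under $\tilde\phi_{i,\omega_1}$ lie
in $\K$. By Assumption \ref{ass:mc}, its image under $\tilde\phi_{i,\omega_1'}$
is therefore at distance more than $\varepsilon$ from the point
$\tilde\phi_{i,\omega_1'}(x,\zeta_{\omega'}(x))\in\K$. This gives
$|\zeta_\omega(x)-\zeta_{\omega'}(x)|\ge\varepsilon\theta_-$. Each component of
$K_b$ meets $K$ and has length at most $C\theta^b$. So we can fix $b>a$ such
that, for all such $\omega,\omega'$,
\begin{equation}\label{eq:transv}
|\zeta_\omega-\zeta_{\omega'}|\ge\tfrac12\varepsilon\theta_-\quad
\text{on }K_b\cap I_i .
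\end{equation}

Now write $w=vs$ and $w'=vs'$ with $v=w\wedge w'$. Then $s_1\ne s_1'$ and
$\Phi=(\tau_s-\tau_{s'})\circ\phi_v$, so the bound on $\Phi''$ follows from
(\ref{eq:dist}). Extend $s$ and $s'$ to infinite words. Since
$\phi(K_b)\subset K_b$, we have on $K_b\cap I_{w_0}$
\[
|\Phi'|\underset{(\ref{eq:tail}),(\ref{eq:transv})}{\ge}
|\phi_v'|\left(\tfrac12\varepsilon\theta_--C\ell_s-C\ell_{s'}\right)
\underset{(\ref{eq:dist}),(\ref{eq:length})}{\ge}
c_0\ell_v-C(\ell_w+\ell_{w'}).\qedhere
\]
\end{proof}

\section{Diagonal approximation at the local Ehrenfest time}\label{sec:diag}

\subsection{The transposed operator}\label{sec:transposed}

Fix $b>a$, given by Lemma \ref{lem:sep} when minimal captivity is assumed, and
put
\[
X:=K_b,\qquad X_w:=X\cap I_{w_0},\qquad Y_w:=\phi_w(X_w)\subset X .
\]
The set $X$ is a fixed finite union of intervals on which $\chi>0$, and $X_w$
is a union of components of $X$. For $u\in H^1(X)$ define
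\[
\M_wu:=\begin{cases}
e^{(V-J)_w+i\nu\tau_w}\,u\circ\phi_w&\text{on }X_w,\\
0&\text{on }X\setminus X_w,
\end{cases}
\qquad\quad\M:=\sum_{|w|=1}\M_w .
\]
We have $\sum_{|w|=0}\M_w=1$. The product $\M_v\M_s$ equals $\M_{vs}$ if $vs$ is
defined and vanishes otherwise.

Let $\Lt:H^m_\nu\to H^m_\nu$ be the transpose of $\Lc$ for the pairing
$\int\varphi\psi\,dx$. A change of variables gives
\begin{equation}\label{eq:transpose}
\Lt\psi=\sum_{i\rightsquigarrow j}\mathbf{1}_{I_i\cap K_a}\,\chi\cdot
\left(e^{V-J+i\nu\tau}\,\psi/\chi\right)\circ\phi_{i,j}.
\end{equation}
The coefficients are smooth on $\R$ because $\chi>0$ on $K_{a+1}$. We read two
facts from this formula. The map $\psi\mapsto(\psi/\chi)|_X$ intertwines $\Lt$
with $\M$. Also $(\Lt)^b\psi$ involves only the values of $\psi$ on $X$, and
\begin{equation}\label{eq:restrict}
\|(\Lt)^b\psi\|_{L^2(\R)}\le C\|\psi\|_{L^2(X)} .
\end{equation}

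\begin{lem}\label{lem:eigen}
If $\lambda$ is a resonance, then $\M u=\lambda u$ for some non zero
$u\in H^1(X)$.
\end{lem}

\begin{proof}
Take $m\ge1$ large. An isolated eigenvalue of finite algebraic multiplicity is
also an eigenvalue of the transpose. So $\Lt\psi=\lambda\psi$ with
$0\ne\psi\in H^m_\nu$. Take $u=(\psi/\chi)|_X$. It is not zero, by
(\ref{eq:restrict}) and $\lambda\neq0$.
\end{proof}

\subsection{Stopping at the local Ehrenfest time}

Let $\nu\ge3$. The notation $F\lesssim G$ will mean $F\le C(\log\nu)^CG$.

\begin{defn}
Let $Z^-:=\{w:\ \ell_w>1/\nu\}$. The set $Z$ of \textbf{stopped words} consists
of the words that are not in $Z^-$ and are obtained by adding one letter at the
end of a word of $Z^-$. We put $\overline Z:=Z^-\cup Z$.
\end{defn}

The set $Z^-$ contains the words of length $0$ and the prefixes of its
elements. Moreover
\begin{equation}\label{eq:Z}
|w|\le C\log\nu\ \text{ and }\ \ell_w\ge\theta_-/\nu\quad\text{for }w\in\overline Z,
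\qquad\quad\ell_w\le1/\nu\quad\text{for }w\in Z .
\end{equation}
For $z\in\mathbb{C}\setminus\{0\}$ let
\[
T_z:=\sum_{w\in Z}z^{-|w|}\M_w,\qquad S_z:=\sum_{w\in Z^-}z^{-|w|}\M_w .
\]
Adding one letter to the words of $Z^-$ in all possible ways produces each word
of $\overline Z$ of positive length exactly once. Hence
$z^{-1}S_z\M=S_z+T_z-1$, that is
\begin{equation}\label{eq:stop}
S_z\left(1-z^{-1}\M\right)=1-T_z .
\end{equation}

\subsection{The two estimates}

We use the following norm on $H^1(X)$, the associated operator norm, and local
versions:
\[
\|u\|^2:=\int_X\left(|u|^2+\nu^{-2}|u'|^2\right),\qquad
\|u\|_w^2:=\int_{Y_w}\left(|u|^2+\nu^{-2}|u'|^2\right).
\]
Words of the same length have disjoint sets $Y_w$. With (\ref{eq:Z}) this gives
\begin{equation}\label{eq:overlap}
\sum_{|w|=n}\|u\|_w^2\le\|u\|^2,\qquad
\sum_{w\in\overline Z}\|u\|_w^2\lesssim\|u\|^2 .
\end{equation}
By (\ref{eq:dist}) and a change of variables,
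\begin{equation}\label{eq:change}
\|u\circ\phi_w\|_{L^2(X_w)}\le C\ell_w^{-1/2}\|u\|_w,\qquad
\|(u\circ\phi_w)'\|_{L^2(X_w)}\le\nu\ell_w^{1/2}\|u\|_w .
\end{equation}

\begin{lem}
``\textbf{Local bound}''. For $w\in\overline Z$, $v\in Z$ and $u\in H^1(X)$,
\begin{equation}\label{eq:local}
\|\M_wu\|_v\le Cp_w\|u\|_w .
\end{equation}
\end{lem}

\begin{proof}
On an interval of length $\rho$ one has
$\sup|u|^2\le2\rho^{-1}\int|u|^2+2\rho\int|u'|^2$. By (\ref{eq:dist}) and
(\ref{eq:Z}), each point of $Y_w$ lies in a subinterval of $Y_w$ of length
$\rho=1/(C\nu)$. So $\sup_{Y_w}|u|\le C\nu^{1/2}\|u\|_w$. Using
(\ref{eq:dist}) again we get, on $X_w$,
\[
|\M_wu|+\nu^{-1}|(\M_wu)'|\le
Cp_w\left(\nu^{1/2}\|u\|_w+\nu^{-1}|(u\circ\phi_w)'|\right).
\]
Take the $L^2$ norm over $Y_v\cap X_w$. For the first term use that $Y_v$ has
measure at most $C/\nu$. For the second use (\ref{eq:change}) and $\ell_w\le1$.
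\end{proof}

For complex coefficients $c=(c_w)_{w\in\overline Z}$ we write
\[
\M(c):=\sum_{w\in\overline Z}c_w\M_w,\qquad
\sigma(c):=\Big(\sum_{w\in\overline Z}|c_w|^2p_w^2\Big)^{1/2}.
\]

\begin{lem}
``\textbf{Diagonal approximation}''. Under Assumption \ref{ass:mc}, for all $c$
and all $u\in H^1(X)$,
\begin{equation}\label{eq:diag}
\|\M(c)u\|^2\lesssim\sum_{w\in\overline Z}|c_w|^2p_w^2\,\ell_w^{-1}\|u\|_w^2 .
\end{equation}
\end{lem}

\begin{proof}
Sort the words of $\overline Z$ by their first letter, their length $n$, and
the number $h\in\{1,\frac12,\frac14,\dots\}$ such that $h/2<\ell_w\le h$. By
(\ref{eq:Z}) there are at most $C(\log\nu)^2$ classes, and $\nu h\ge\theta_-$.
So we may assume that $c$ is supported in one class $W$. All integrals below
are over the set $X_w$, which is the same for every $w\in W$. On this set
\[
\M(c)u=\sum_{w\in W}f_we^{i\nu\tau_w},\qquad
f_w:=c_we^{(V-J)_w}\,u\circ\phi_w .
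\]
Let $\alpha_w:=|c_w|p_w\ell_w^{-1/2}\|u\|_w$. By (\ref{eq:dist}) and
(\ref{eq:change}),
\begin{equation}\label{eq:ampl}
\|f_w\|_{L^2}\le C\alpha_w,\qquad\|f_w'\|_{L^2}\le C\nu h\,\alpha_w .
\end{equation}

Let $w,w'\in W$, $F:=f_w\overline{f_{w'}}$ and $\Phi:=\tau_w-\tau_{w'}$. We
claim that
\begin{equation}\label{eq:pair}
\left|\int Fe^{i\nu\Phi}\right|\le
C\frac{h}{\ell_{w\wedge w'}}\,\alpha_w\alpha_{w'} .
\end{equation}
Fix a large constant $C_1\ge1$. If $\ell_{w\wedge w'}\le C_1h$, the claim is the
Cauchy--Schwarz inequality. Otherwise $w\neq w'$, and (\ref{eq:sep}) gives
$|\Phi'|\ge\frac12c_0\ell_{w\wedge w'}$ and $|\Phi''|\le C\ell_{w\wedge w'}$.
On each component of $X_w$,
\[
i\nu\int Fe^{i\nu\Phi}=\left[\frac{F}{\Phi'}e^{i\nu\Phi}\right]
-\int\left(\frac{F'}{\Phi'}-\frac{F\Phi''}{(\Phi')^2}\right)e^{i\nu\Phi}.
\]
The claim follows, because (\ref{eq:ampl}) bounds $\|F\|_{L^1}+\|F'\|_{L^1}$,
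and hence also $\sup|F|$, by $C\nu h\,\alpha_w\alpha_{w'}$.

Fix $w$ and write each $w'\in W$ as $vs$ with $v=w\wedge w'$. Then
$h<2\ell_{w'}\le2\ell_v\ell_s$, and $v$ is determined by its length $k$.
Therefore
\[
\sum_{w'\in W}\frac{h}{\ell_{w\wedge w'}}\le2\sum_{k=0}^n\ \sum_{|s|=n-k}\ell_s
\underset{(\ref{eq:length}),(\ref{eq:Z})}{\le}C\log\nu .
\]
Summing (\ref{eq:pair}) with $2\alpha_w\alpha_{w'}\le\alpha_w^2+\alpha_{w'}^2$,
we find that any functions satisfying (\ref{eq:ampl}) obey
\begin{equation}\label{eq:L2}
\Big\|\sum_{w\in W}f_we^{i\nu\tau_w}\Big\|_{L^2}^2\le
C\log\nu\sum_{w\in W}\alpha_w^2 .
\end{equation}

It remains to bound the derivative
\[
\nu^{-1}(\M(c)u)'=\sum_{w\in W}i\tau_w'f_w\,e^{i\nu\tau_w}
+\nu^{-1}\sum_{w\in W}f_w'\,e^{i\nu\tau_w}.
\]
By (\ref{eq:dist}) the functions $i\tau_w'f_w$ also satisfy (\ref{eq:ampl}), so
(\ref{eq:L2}) applies to the first sum. By (\ref{eq:length}) we have
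$\sharp W\le C/h$, so the $L^2$ norm of the last term is at most
$Ch\sum\alpha_w\le C(\sum\alpha_w^2)^{1/2}$.
\end{proof}

We now compose the two estimates.

\begin{prop}
``\textbf{Twice the local Ehrenfest time}''. Under Assumption \ref{ass:mc}, if
$c$ is supported in $Z$ and $c'$ is arbitrary, then
\begin{equation}\label{eq:twice}
\|\M(c)\M(c')\|\lesssim\nu^{1/2}\sigma(c)\,\sigma(c') .
\end{equation}
\end{prop}

\begin{proof}
Let $u\in H^1(X)$ and $f:=\M(c')u$. For every $v\in Z$, by Cauchy--Schwarz,
\[
\|f\|_v\underset{(\ref{eq:local})}{\le}C\sum_{w\in\overline Z}|c_w'|p_w\|u\|_w
\underset{(\ref{eq:overlap})}{\lesssim}\sigma(c')\|u\| .
\]
Hence
\[
\|\M(c)f\|^2\underset{(\ref{eq:diag}),(\ref{eq:Z})}{\lesssim}
\nu\sum_{v\in Z}|c_v|^2p_v^2\|f\|_v^2
\lesssim\nu\,\sigma(c)^2\sigma(c')^2\|u\|^2.\qedhere
\]
\end{proof}

\section{Proof of the main Theorems \ref{thm:main} and \ref{thm:res}}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

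Let $\lambda$ be a resonance and let $u$ be given by Lemma \ref{lem:eigen}.
From $\lambda^nu=\sum_{|w|=n}\M_wu$ we get
$|\lambda|^n\sup|u|\le\sum_{|w|=n}p_w\sup|u|$. By (\ref{eq:Prw}) this gives
$\log|\lambda|\le\gG$.

Assume now minimal captivity. Let $\gamma>\gamma_*$ and choose $\eta>0$ with
$P(\frac12+\eta)<2\gamma$. For $|z|\ge e^\gamma$,
\[
\|T_z^2\|\underset{(\ref{eq:twice})}{\lesssim}
\nu^{1/2}\sum_{w\in Z}e^{-2\gamma|w|}p_w^2
\underset{(\ref{eq:Z})}{\le}
\nu^{-\eta}\sum_{n\ge0}e^{-2\gamma n}\sum_{|w|=n}p_w^2\,\ell_w^{-\frac12-\eta}.
\]
The last series does not depend on $\nu$. It converges, because by
(\ref{eq:Prw}) its inner sum is at most $e^{nP(\frac12+\eta)+o(n)}$. So there
is $\nu_0$ such that
\begin{equation}\label{eq:half}
\|T_z^2\|\le\tfrac12\qquad\text{for }\nu>\nu_0,\quad|z|\ge e^\gamma .
\end{equation}
On the other hand (\ref{eq:stop}) gives $T_\lambda u=u$, so
$\|T_\lambda^2\|\ge1$. Hence every resonance satisfies $|\lambda|<e^\gamma$
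when $\nu>\nu_0$. This proves Theorem \ref{thm:main}, and with it Corollary
\ref{cor:FW}.\qed

\subsection{Proof of Theorem \ref{thm:res}}\label{sec:proof-res}

Let $\nu>\nu_0$ and $|z|\ge e^\gamma$ be as in (\ref{eq:half}). The constants
below do not depend on $z$.

\subsubsection{Estimate in $H^1(X)$}

We show that for all $u\in H^1(X)$,
\begin{equation}\label{eq:resX}
\|u\|\le C\nu^\kappa\left\|(1-z^{-1}\M)u\right\| .
\end{equation}
By (\ref{eq:stop}) we have $(S_z+T_zS_z)(1-z^{-1}\M)=1-T_z^2$. In view of
(\ref{eq:half}) it suffices to prove $\|S_z+T_zS_z\|\le C\nu^\kappa$. Group the
words by length: $S_z=\sum_kz^{-k}S^{(k)}$ and $T_z=\sum_kz^{-k}T^{(k)}$. Then
$S_z+T_zS_z$ is a sum of at most $C(\log\nu)^2$ terms $z^{-n}B$, where
$B=S^{(n)}$ or $B=T^{(k)}S^{(n-k)}$. Here $n\le C_2\log\nu$, with $C_2$
depending only on $\theta$.

Let $\delta>0$. By (\ref{eq:dist}), $p_w\ell_w^{-1/2}$ is at most $C$ times the
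value of $e^{(V-J/2)_w}$ at a point of $K\cap I_{w_0}$. From the definition of
$\gsc$ and from (\ref{eq:Prw}) we get
\[
\max_{|w|=k}p_w\ell_w^{-1/2}\le Ce^{k(\gsc+\delta)},\qquad
\Big(\sum_{|w|=k}p_w^2\Big)^{1/2}\le Ce^{k(\gco+\delta)} .
\]
We deduce that
\[
\|B\|\lesssim e^{n(\gsc+\delta)}\qquad\text{and}\qquad
\|B\|\lesssim\nu^{1/2}e^{n(\gco+\delta)} .
\]
The first bound comes from (\ref{eq:diag}) and (\ref{eq:overlap}), applied to
each factor of $B$. The second comes from (\ref{eq:twice}) if
$B=T^{(k)}S^{(n-k)}$, and from (\ref{eq:diag}) with $\ell_w^{-1}\le C\nu$ if
$B=S^{(n)}$.

Since $\gco\le\gamma_*<\gamma<\gsc$, the number $t:=2\kappa(\gamma)$ lies in
$(0,1)$, and $\gamma=(1-t)\gsc+t\gco$. The geometric mean of the two bounds
with weights $1-t$ and $t$ gives
\[
|z|^{-n}\|B\|\lesssim\nu^{t/2}e^{n\delta}\le\nu^{\kappa(\gamma)+C_2\delta}.
\]
For $\delta$ small enough this proves (\ref{eq:resX}).

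\subsubsection{Estimate in $H_\nu^{-m}$}

Let $\partial_\nu:=\nu^{-1}d/dx$, and first let $m\ge1$ be an integer. The norm
of $H^m_\nu$ is equivalent to $\|\psi\|_{L^2}+\|\partial_\nu^m\psi\|_{L^2}$,
uniformly in $\nu$. Apply $\partial_\nu^m$ to (\ref{eq:transpose}). The terms
with $\partial_\nu^m\psi$ carry a factor $(\phi_{i,j}')^m$. Their sum therefore
has $L^2$ norm at most $C_3\theta^m\|\partial_\nu^m\psi\|_{L^2}$, with $C_3$
independent of $m$ and $\nu$. The other terms involve $\partial_\nu^k\psi$ with
$k<m$, and their coefficients are bounded uniformly in $\nu$. By Plancherel,
$\|\partial_\nu^k\psi\|_{L^2}\le\delta\|\partial_\nu^m\psi\|_{L^2}
+C_\delta\|\psi\|_{L^2}$ for $k<m$ and every $\delta>0$. Hence
\begin{equation}\label{eq:LY}
\|\partial_\nu^m\Lt\psi\|_{L^2}\le
2C_3\theta^m\|\partial_\nu^m\psi\|_{L^2}+C\|\psi\|_{L^2},
\end{equation}
where $C$ depends on $m$. Choose an integer $m_0\ge1$ such that
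$2C_3\theta^{m_0}\le\frac12e^{\gamma_*}$ and such that Theorem
\ref{thm:discrete} holds with $r=e^{\gamma_*}$ for all $m\ge m_0$. Let
$m\ge m_0$. By Section \ref{sec:proof-main}, $z$ is not a resonance, so $z-\Lc$
and its transpose $z-\Lt$ are invertible.

Let $\psi\in H^m_\nu$ and $f:=(1-z^{-1}\Lt)\psi$. From
$\psi=f+z^{-1}\Lt\psi$ and (\ref{eq:LY}) we get
\[
\|\partial_\nu^m\psi\|_{L^2}\le2\|\partial_\nu^mf\|_{L^2}+C\|\psi\|_{L^2}.
\]
From $\psi=\sum_{k<b}(z^{-1}\Lt)^kf+(z^{-1}\Lt)^b\psi$ and (\ref{eq:restrict})
we get
\[
\|\psi\|_{L^2}\le C\|f\|_{L^2}+C\|\psi\|_{L^2(X)}.
\]
Finally $u:=(\psi/\chi)|_X$ satisfies $(1-z^{-1}\M)u=(f/\chi)|_X$, so
\[
\|\psi\|_{L^2(X)}\le C\|u\|\underset{(\ref{eq:resX})}{\le}
C\nu^\kappa\|f\|_{H^m_\nu}.
\]
These three inequalities give $\|\psi\|_{H^m_\nu}\le C\nu^\kappa\|f\|_{H^m_\nu}$.
Thus $(z-\Lt)^{-1}$ has norm at most $C\nu^\kappa$ on $H^m_\nu$ for every
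integer $m\ge m_0$.

The spaces $H^m_\nu$ are weighted $L^2$ spaces on the Fourier side. By
interpolation \cite[Chap.~5]{BL}, the norm of an operator on $H^m_\nu$ is at
most the larger of its norms for the two neighboring integers. So the bound
holds for every real $m\ge m_0$. Transposition preserves the norm, and Theorem
\ref{thm:res} follows.\qed

\appendix

\section{Examples}\label{app:ex}

Consider the linear system with two branches of \cite[App.~A.1]{FW}, with
contraction ratios $r_1\ge r_2$ and $r_1+r_2<1$. It is minimally captive for
$\tau(x)=0$ on $I_1$ and $\tau(x)=x$ on $I_2$ \cite[Lemma A.3]{FW}, and
$\Pr(-sJ)=\log(r_1^s+r_2^s)$. The table gives rounded values of the bounds.
\[
\begin{array}{cc|ccc|cccc}
(r_1,r_2)&V&\beta&\Jav&2J_{min}&\gG&\gsc&\gup&\gamma_*\\ \hline
(1/2,1/4)&0&0.683&0.861&1.386&-0.288&-0.347&-0.366&-0.368\\
(3/4,1/5)&J&0.639&1.084&0.575&0.693&0.805&0.618&0.611
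\end{array}
\]
In both cases $\gamma_*$ is the lowest of the four bounds. In the second case
$\Jav>2J_{min}$, so \cite[Thm 3.3]{FW} gives only $\gG$.

\end{document}
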